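\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{lemma}[theorem]{\indent Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\indent Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\ch}{char}
\newcommand{\wG}{\widetilde{G}}

\title{A short proof of the Kang--Plans reduction theorem\\ for Noether's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent For a field $K$ and a finite group $G$, write $K(G)$ for
the field of rational invariants of the regular representation.
Kang and Plans proved that $K(G\times H)$ is rational over $K(G)$ if
either (1) $H$ is abelian of exponent $e$ and $K$ contains a
primitive $e$-th root of unity, or (2) $H$ is a $p$-group and
$\ch K=p$. We give one short, self-contained proof for both cases.
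A Vandermonde substitution makes the action of the whole group
triangular, and division of polynomials does the rest. The proof
uses no Galois theory and no induction on the group. In
characteristic $p$ the same substitution handles every extension
of $G$ by a finite $p$-group.
\end{abstract}

\section{Introduction}

A finite group $G$ permutes independent variables $x(g)$, $g\in G$,
over a field $K$ by the rule $g'\cdot x(g)=x(g'g)$. The invariant
rational functions in these variables form a field $K(G)$, and
Noether's problem is to decide when this field is rational, that is,
purely transcendental, over $K$. Background can be found in
\cite{Sw}.

The aim of this note is to simplify the proof of the main theorem
of Kang and Plans \cite{KP}.

\begin{theorem}[{\cite[Theorems 1.1 and 1.7]{KP}}] \label{main}
Let $G$ and $H$ be finite groups, $\wG=G\times H$, and $K$ a field.
Suppose that one of the following holds:

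{\rm (1)} $H$ is abelian of exponent $e$, and $K$ contains a
primitive $e$-th root of unity;

{\rm (2)} $\ch K=p>0$, and $H$ is a $p$-group.

\noindent Then $K(\wG)$ is rational over a subfield $K$-isomorphic
to $K(G)$.
\end{theorem}

Consequently rationality, stable rationality and retract rationality
over $K$ all pass from $K(G)$ to $K(\wG)$. (For the last notion
\cite{Sa2}, note that if a $K$-algebra $A$ is a retract of
$K[X_1,\dots,X_r][1/f]$, then $A[T]$ is a retract of
$K[X_1,\dots,X_r,T][1/f]$.) For $G=\{1\}$ the two cases are the
theorems of Fischer \cite{Fi} and Kuniyoshi \cite{Ku}. We assume
neither of them.

Kang and Plans prove the two cases by separate inductions on $H$.
In case (1) they remove one cyclic factor at a time and compare two
projective actions. In case (2) they remove a central subgroup of
order $p$ and compute with the cocycle of the extension. Each
inductive step invokes the no-name lemma \cite[Theorem 1]{HK}, which
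rests on Hilbert's Theorem 90 for matrices, and a theorem on
invariants in one variable \cite[Theorem 3.1]{AHK}.

The shortest earlier derivation known to us has two parts. First
one proves that $K(H)$ is rational, by Miyata's argument for
triangular groups \cite{Mi} (see also Gasch\"utz \cite{Ga} for
$p$-groups). Then one proves, with the no-name lemma, that
$K(G\times H)$ is rational over a free composite of $K(G)$ and
$K(H)$ \cite[proof of Theorem 1.9]{KP}; compare
\cite[Theorem 2.3]{EM} and \cite{KWZ}.

Our proof dispenses with the second part. We write down coordinates
in which all of $\wG$ acts triangularly over a field whose
invariants are $K(G)$, so that Miyata's argument applies to $\wG$
itself. The two elementary lemmas we need, both proved below, are
those already used for $G=\{1\}$. The only additional input for
arbitrary $G$ is that a Vandermonde matrix is invertible.

The same coordinates give a stronger form of case (2).

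\begin{theorem} \label{ext}
Suppose that $\ch K=p>0$. If $H$ is any normal $p$-subgroup of a
finite group $\wG$ and $G=\wG/H$, then $K(\wG)$ is rational over a
subfield $K$-isomorphic to $K(G)$.
\end{theorem}

For cyclic or central $H$ this is \cite[Theorems 1.6 and 1.8]{KP};
related results of Saltman \cite{Sa1} are pointed out in
\cite[Section 1]{FKWZ}. Removing normal subgroups of order $p$ one
by one does not reach a non-cyclic minimal normal subgroup, such as
$\mathbb{F}_p^r$ in $\mathbb{F}_p^r\rtimes GL_r(\mathbb{F}_p)$ for
$r\ge 2$. We have not found the general statement in the literature.

Applied to both factors, the substitution also gives an explicit
proof of the product theorem mentioned above. This is not used for
Theorem \ref{main}.

\begin{theorem}[{cf.\ \cite[Theorem 1.9]{KP}}] \label{prod}
For any field $K$ and non-trivial finite groups $G$ and $H$, the
field $K(G\times H)$ is rational over a subfield $K$-isomorphic to
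the field of fractions of $K(G)\otimes_K K(H)$.
\end{theorem}

The ingredients are old, and our contribution is their combination.
Lemma \ref{flag} is standard. Lemma \ref{div}, and its repeated use
along a flag, come from \cite{Mi}; that lemma is also the finite
case of \cite[Theorem 3.1]{AHK}. The coset sums $y(g)$ below occur
in \cite[Section 3]{KP}. The sums \eqref{t} are polarized power
sums, and inverting them by a Vandermonde matrix is a classical way
to see that the field of multisymmetric functions is rational (for
that theorem see \cite{Ma}). It can be viewed as an explicit
instance of the no-name lemma; other explicit forms are given in
\cite{Do,JLS}.

Sections 2, 3 and 4 contain the proofs of Theorems \ref{main},
\ref{ext} and \ref{prod}, in that order.

\medskip
Standing notations. Throughout, $n=|G|$, $m=|H|$ and
$E=K(x(\sigma):\sigma\in\wG)$. Thus $E$ has transcendence degree
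$nm$ over $K$, and $K(\wG)=E^{\wG}$. The factors of a direct product
are regarded as subgroups of it. We put
$U=\bigoplus_{h\in H}K\,x(h)\subset E$.

\section{Proof of Theorem \ref{main}}

We begin with the two lemmas.

\begin{lemma} \label{flag}
Under hypothesis {\rm (1)} or {\rm (2)}, the space $U$ has a basis
$v_1,\dots,v_m$ such that $v_1=\sum_{h\in H}x(h)$ and
$h\cdot v_j\in Kv_1+\dots+Kv_j$ for all $h\in H$ and all $j$.
\end{lemma}

\begin{proof}
The vector $v_1$ is fixed by $H$. Given $v_1,\dots,v_{j-1}$ with
$j\le m$, let $v_j$ lift a common eigenvector of $H$ in
$U/(Kv_1+\dots+Kv_{j-1})$. One exists in case (1) because the
operators commute and are annihilated by $X^e-1$, which splits over
$K$. In case (2), the orbit of a non-zero vector generates a finite
additive group of order divisible by $p$. The number of fixed points
of the $p$-group $H$ on it is then divisible by $p$, so $0$ is not
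the only one.
\end{proof}

\begin{lemma} \label{div}
Let a finite group $\Gamma$ act on a rational function field $F(t)$,
with $\sigma(F)=F$ and $\sigma(t)\in Ft+F$ for all $\sigma\in\Gamma$.
Then $F(t)^\Gamma=F^\Gamma(f)$, where $f\in F[t]$ is any invariant
polynomial of least positive degree.
\end{lemma}

\begin{proof}
Since $\sigma(t)\notin F$, the group acts on $F[t]$ preserving
degrees, and the invariant $\prod_\sigma\sigma(t)$ shows that $f$
exists. Divide an invariant polynomial $P$ by $f$, say $P=Qf+R$
with $\deg R<\deg f$. Quotient and remainder are unique, hence
invariant, so $R\in F^\Gamma$ by the choice of $f$. By induction on
the degree, $P\in F^\Gamma[f]$. Finally, an invariant fraction with
denominator $D$ can be rewritten with the invariant denominator
$\prod_\sigma\sigma(D)$, and its numerator is then invariant too.
\end{proof}

\begin{proof}[\indent Proof of Theorem \ref{main}] ~

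Step 1. Take $v_1,\dots,v_m$ as in Lemma \ref{flag}, and put
\[
y(g)=g\cdot v_1=\sum_{h\in H}x(gh),\qquad L=K(y(g):g\in G).
\]
The $y(g)$ involve disjoint sets of variables, so they are
algebraically independent. They are fixed by $H$ and permuted
regularly by $G$. Hence $L^{\wG}\simeq K(G)$.

\medskip
Step 2. Put
\begin{equation} \label{t}
t_{ij}=\sum_{g\in G}y(g)^i\,(g\cdot v_j)
\qquad (0\le i<n,\ 1\le j\le m).
\end{equation}
The Vandermonde matrix $(y(g)^i)$ is invertible over $L$, so each
$g\cdot v_j$ is an $L$-linear combination of
$t_{0j},\dots,t_{n-1,j}$. The $g\cdot v_j$ span the same $K$-space
as the $x(\sigma)$, and $t_{i1}\in L$. Therefore $E$ is generated
over $K$ by the $y(g)$ and the $t_{ij}$ with $j\ge2$. These are $nm$
elements, so they are algebraically independent.

\medskip
Step 3. The group $G$ permutes the terms of \eqref{t}, so it fixes
$t_{ij}$. An element $h\in H$ fixes each $y(g)$ and commutes with
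$G$, so Lemma \ref{flag} gives
\[
h\cdot t_{ij}\in Kt_{i1}+\dots+Kt_{ij}.
\]
Now pass from $L$ to $E$ by adjoining the $t_{ij}$ with $j\ge 2$ one
at a time, those with smaller $j$ first. Every field in this tower
is $\wG$-stable, and Lemma \ref{div} applies to every step. Thus
$E^{\wG}$ is rational over $L^{\wG}\simeq K(G)$.
\end{proof}

\begin{example}
Let $H=\{1,c\}$ have order $2$ and let $K$ be arbitrary, as in
\cite[Theorem 1.4]{KP}. The proof yields generators valid in every
characteristic. Take $v_2=x(1)$ and write
\[
a_i=t_{i2}=\sum_{g\in G}y(g)^ix(g),\qquad
b_i=c\cdot a_i=t_{i1}-a_i .
\]
Since $c$ fixes $L$ and moves $a_0$, no invariant in $L[a_0]$ has
degree $1$, while $a_0b_0$ is an invariant of degree $2$. For
$i\ge1$ the invariant $a_0a_i+b_0b_i=(a_0-b_0)a_i+b_0t_{i1}$ has
degree $1$ in $a_i$. Identifying $L^{\wG}$ with $K(G)$, we get
\[
K(G\times H)=K(G)\bigl(a_0b_0,\ a_0a_1+b_0b_1,\ \dots,\
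a_0a_{n-1}+b_0b_{n-1}\bigr).
\]
\end{example}

\section{Proof of Theorem \ref{ext}}

Let $\pi:\wG\to G$ be the quotient map, and choose
$u(g)\in\pi^{-1}(g)$ for each $g\in G$. The eigenvectors found in
case (2) of Lemma \ref{flag} are fixed vectors, so
\begin{equation} \label{uni}
h\cdot v_j-v_j\in Kv_1+\dots+Kv_{j-1}\qquad(h\in H).
\end{equation}

Step 1. Put
\[
y(g)=u(g)\cdot v_1=\sum_{\pi(\sigma)=g}x(\sigma),\qquad
t_{ij}=\sum_{g\in G}y(g)^i\,(u(g)\cdot v_j),
\]
for $0\le i<n$ and $1\le j\le m$, and let $L=K(y(g):g\in G)$. The
$y(g)$ are algebraically independent and
$\sigma\cdot y(g)=y(\pi(\sigma)g)$, so $L^{\wG}\simeq K(G)$. As in
Step 2 of Section 2, each $u(g)\cdot v_j$ is an $L$-linear
combination of $t_{0j},\dots,t_{n-1,j}$, and the $t_{ij}$ with
$j\ge2$ are algebraically independent generators of $E$ over $L$.

\medskip
Step 2. Fix $\sigma\in\wG$. For $g\in G$ write $\sigma u(g)=u(g')h$,
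where $g'=\pi(\sigma)g$ and $h\in H$. Then $\sigma$ sends the term
of $t_{ij}$ indexed by $g$ to
\[
y(g')^i\,(u(g')\cdot v_j)+y(g')^i\,\bigl(u(g')\cdot(h\cdot v_j-v_j)\bigr).
\]
As $g$ runs over $G$, the first summands add up to $t_{ij}$. By
\eqref{uni} and Step 1, it follows that $\sigma\cdot t_{ij}-t_{ij}$
is an $L$-linear combination of the $t_{lk}$ with $k<j$.

Adjoin the $t_{ij}$ with $j\ge 2$ to $L$ in the same order as before.
Each field obtained is $\wG$-stable and Lemma \ref{div} applies at
each step, so $E^{\wG}$ is rational over $L^{\wG}$. \qed

\section{Proof of Theorem \ref{prod}}

Here $\wG=G\times H$ and $n,m\ge2$.

\medskip
Step 1. Put $y(g)=\sum_{h\in H}x(gh)$, $z(h)=\sum_{g\in G}x(gh)$ and
\[
w_{ij}=\sum_{g\in G,\ h\in H}y(g)^i\,z(h)^j\,x(gh)
\qquad(0\le i<n,\ 0\le j<m).
\]
Each $w_{ij}$ is $\wG$-invariant. Inverting the Vandermonde matrices
$(y(g)^i)$ and $(z(h)^j)$ shows that the $y(g)$, $z(h)$ and $w_{ij}$
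generate $E$ over $K$. The elements $w_{i0}=\sum_g y(g)^{i+1}$ and
$w_{0j}=\sum_h z(h)^{j+1}$ may be omitted.

\medskip
Step 2. There is a relation $\sum_g y(g)=\sum_h z(h)$. (Because of
it, the sum of the two subspaces used in the preprint's proof of
\cite[Theorem 1.9]{KP} is not direct.) To remove it, put
$z'(h)=w_{11}z(h)$. The polynomial $w_{11}$ is non-zero, since the
coefficient of $x(1)^3$ in it is $1$. We recover
\[
w_{11}=\sum_h z'(h)\Big/\sum_g y(g),\qquad z(h)=z'(h)/w_{11}.
\]
So $E$ is generated by the $y(g)$, the $z'(h)$ and the set $W$ of
those $w_{ij}$ with $i,j\ge1$ and $(i,j)\ne(1,1)$. These are
$n+m+(n-1)(m-1)-1=nm$ elements, so they are algebraically
independent.

\medskip
Step 3. The group $G$ permutes the $y(g)$ regularly and fixes the
$z'(h)$, while $H$ permutes the $z'(h)$ regularly and fixes the
$y(g)$. Hence $E^{\wG}$ contains
\[
A=K(y(g):g\in G)^G\simeq K(G),\qquad
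B=K(z'(h):h\in H)^H\simeq K(H).
\]
By Step 2, the composite $AB$ is the field of fractions of
$A\otimes_K B$, and $W$ is algebraically independent over it.
Artin's theorem on fixed fields gives
$[E:AB(W)]\le nm=[E:E^{\wG}]$. Therefore $E^{\wG}=AB(W)$. \qed

\end{document}
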